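\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\div{\mathrm{div}\,}
\def\n{{\bm n}}
\def\uu{{\bm u}}
\def\vv{{\bm v}}
\def\ww{{\bm w}}
\def\ff{{\bm f}}
\def\UU{{\bm U}}
\def\tu{\widetilde{\bm u}}
\def\tp{\widetilde{\phi}}
\def\tm{\widetilde{\mu}}
\def\XXi{{\bm\Xi}}
\def\A{\mathbf{A}}
\def\G{\mathbf{G}}
\def\H{\mathbf{H}}
\def\J{\mathbf{J}}
\def\M{\mathbf{M}}
\def\Q{\mathbf{Q}}
\def\V{\mathbf{V}}
\def\W{\mathbf{W}}
\def\X{\mathbf{X}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\DD{\mathcal{D}}
\def\Ef{E_{\rm free}}

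\begin{document}

\title[The AGG model in the optimal range of parameters]{Well-posedness of the Abels-Garcke-Gr\"un model\\ in the optimal range of densities, viscosities and temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which densities and viscosities the two-dimensional Abels-Garcke-Gr\"un model with positive mobility has unique global strong solutions. With the logarithmic potential this holds if and only if density and viscosity are positive away from the pure phases. In particular, one of the fluids may be inviscid, massless, or both, and the concentration stays at a distance from the pure phases which does not depend on the viscosity. With the double obstacle potential it holds in every domain if and only if density and viscosity are also positive at the pure phases. In three dimensions we prove that strong solutions are unique, with no separation assumption.
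\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Abels-Garcke-Gr\"un (AGG) system
\begin{equation}\label{AGG}
\begin{cases}
\partial_t(\rho(\phi)\uu)+\div\big(\uu\otimes(\rho(\phi)\uu+\J)\big)-\div(\nu(\phi)D\uu)+\nabla P=-\div(\nabla\phi\otimes\nabla\phi)\\
\div\uu=0\\
\partial_t\phi+\uu\cdot\nabla\phi=\div(m(\phi)\nabla\mu)\\
\mu=-\Delta\phi+\xi-\theta_0\phi,\qquad \xi\in\partial F(\phi)
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, where $\Omega$ is a bounded domain or the torus $\T^2$. The unknowns are the velocity $\uu$, the pressure $P$, the concentration difference $\phi$ and the chemical potential $\mu$, and $D\uu$ is the symmetric part of $\nabla\uu$. The density and the diffusive mass flux are
\begin{equation}\label{rhoJ}
\rho(\phi)=\frac{\rho_1+\rho_2}{2}+\beta\phi,\qquad \J=-\beta\, m(\phi)\nabla\mu,\qquad \beta=\frac{\rho_1-\rho_2}{2},
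\end{equation}
where $\rho_1,\rho_2$ are the densities of the pure fluids. The convex function $F$ equals $+\infty$ outside $[-1,1]$ and
$$
F(r)=\frac\theta2\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big],\qquad r\in[-1,1].
$$
Thus $\Psi(r)=F(r)-\frac{\theta_0}2r^2$ is the Flory-Huggins potential if the temperature $\theta$ is positive, and the double obstacle potential if $\theta=0$. Our standing assumptions are
\begin{equation}\label{standing}
\rho_1,\rho_2\ge0,\qquad 0\le\nu\in C^1([-1,1]),\qquad 0<m\in C^2([-1,1]),\qquad 0\le\theta<\theta_0 .
\end{equation}
The usual choice of viscosity is the affine one, $\nu(r)=\nu_1\frac{1+r}2+\nu_2\frac{1-r}2$. We impose
\begin{equation}\label{bcic}
\uu=\mathbf 0,\quad \partial_\n\phi=\partial_\n\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad \uu(0)=\uu_0,\quad\phi(0)=\phi_0\quad\text{in }\Omega,
\end{equation}
the boundary conditions being void on $\T^2$. The total mass flux $\M=\rho(\phi)\uu+\J$ satisfies
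\begin{equation}\label{cont}
\partial_t\rho(\phi)+\div\M=0,
\end{equation}
so the first two terms in \eqref{AGG}$_1$ add up to $\rho(\phi)\partial_t\uu+(\M\cdot\nabla)\uu$. The energy
$$
E(\uu,\phi)=\int_\Omega\frac12\rho(\phi)|\uu|^2\,\d x+\Ef(\phi),\qquad \Ef(\phi)=\int_\Omega\frac12|\nabla\phi|^2+\Psi(\phi)\,\d x,
$$
obeys
\begin{equation}\label{EE}
\ddt E(\uu,\phi)+\int_\Omega\nu(\phi)|D\uu|^2+m(\phi)|\nabla\mu|^2\,\d x=0 .
\end{equation}

The model was introduced in \cite{AGG2012} as a thermodynamically consistent description of two incompressible fluids with different densities. For $\rho_1=\rho_2$ it reduces to the Model H, studied in \cite{A2009,GMT2019}. Global weak solutions of \eqref{AGG} were constructed by Abels, Depner and Garcke \cite{ADG2013}. For $m\equiv1$ and $\theta>0$, Giorgini \cite{G2021} proved that the two-dimensional problem has a unique strong solution, locally in time in bounded domains and globally on $\T^2$. Abels, Garcke and Giorgini \cite{AGG2024} obtained the global result in bounded domains, as well as weak solutions for $\theta=0$. Following the work \cite{CGGG2025} on the Cahn-Hilliard equation, variable mobilities were treated, within larger systems, by Stange \cite{S2025}, by Giorgini, He and Wu \cite{GHW2025}, and by Grasselli, Ouyang and Wu \cite{GOW2026}. In three dimensions, local strong solutions were constructed in \cite{G2022,GOW2026}.

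This theory has two limitations. First, density and viscosity are assumed to be positive on $[-1,1]$. This excludes the standard idealizations of a liquid-gas flow, in which the inertia or the viscosity of the gas is neglected. The assumption enters the proofs in an essential way. The separation of $\phi$ from $\pm1$ is deduced from a bound on $\nabla\mu$ in $L^\infty(0,T;L^2)$, and this bound depends on $\int_0^T\|\nabla\uu\|_{L^2}^2\,\d t$, see \cite[Theorem 2.4]{AGG2024}. If $\nu(-1)=0$, then \eqref{EE} controls this integral only once the separation is known. Second, the uniqueness proofs rely on the separation property or on integrability of $F''(\phi)$ and $F'''(\phi)$. They do not apply to the double obstacle potential. In three dimensions, \cite{G2022,GOW2026} obtain uniqueness only for separated initial data and for a short time.

We remove both limitations. In two dimensions, we prove global well-posedness whenever $\rho$ and $\nu$ are positive on the domain of $\partial F$ (Theorem \ref{mr1}), and we show that this condition is necessary (Theorem \ref{mr2}). For the system considered in \cite{G2021}, the condition is simply
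$$
\rho_1+\rho_2>0,\qquad\nu_1+\nu_2>0 .
$$
We also prove uniqueness of strong solutions without separation, in two and three dimensions (Theorem \ref{mr3}).

As in \cite{A2009,G2021,AGG2024}, we estimate the concentration first and the velocity afterwards. The main new ingredient is a bound on $\nabla\mu$ in $L^\infty(0,\infty;L^2)$ which involves the velocity only through $\sup_t\int_\Omega(1+\phi)|\uu|^2\,\d x$. It is motivated by the classical fact that the slope of a convex functional decreases along its gradient flow \cite{Brezis}. The drift is too rough to be differentiated, so we use the relative energy between the states of one solution at two different times. This bounds the forward time averages of the dissipation by its present value, up to a small error, and a minimum principle turns this information into a pointwise bound.

For uniqueness, the obstacle pointed out in \cite{G2022} is the flux $\J$, because the difference of two chemical potentials cannot be estimated. We write the difference of the fluxes as a time derivative plus a controlled remainder, and we integrate by parts in time in a duality argument.

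\medskip\noindent
\textbf{Plan of the paper.} Section \ref{Pre} contains the notation and two auxiliary lemmas, and Section \ref{MR} the statements. The concentration is estimated in Section \ref{CH}, and global solutions are constructed in Section \ref{Ex}. Section \ref{Opt} shows that the range of parameters is optimal. Uniqueness and continuous dependence are proved in Section \ref{Un}.

\section{Preliminaries}\label{Pre}

Throughout, $\Omega$ is a bounded domain of class $C^3$ in $\mathbb R^d$, $d\in\{2,3\}$, or $\Omega=\T^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\overline f$ for the mean of $f$, and $L^q_TX=L^q(0,T;X)$. The minimum and the maximum of $m$ are $m_*$ and $m^*$. For $f\in(H^1)'$ with zero mean we set $\|f\|_*=\sup\{\langle f,q\rangle:\|\nabla q\|\le1\}$. Then
\begin{equation}\label{interp}
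\|f\|^2\le\|f\|_*\|\nabla f\|\qquad\text{if }f\in H^1,\ \overline f=0 .
\end{equation}
For $d=2$ we use the Ladyzhenskaya and Agmon inequalities $\|f\|_4^2\le C\|f\|\|f\|_{H^1}$ and $\|f\|_\infty^2\le C\|f\|\|f\|_{H^2}$. If $a\in W^{2,6}$ is positive on $\overline\Omega$, $\overline q=0$, and $(a\nabla q,\nabla v)=(f,v)$ for all $v\in H^1$, then elliptic regularity gives
\begin{equation}\label{ell}
\|q\|_{H^2}\le C\|f\|,\qquad\|q\|_{H^3}\le C\|f\|_{H^1},
\end{equation}
with $C$ depending on $\Omega$, $\min a$ and $\|a\|_{W^{2,6}}$.

The spaces $\H_\sigma$ and $\V_\sigma$ are the closures in $L^2$ and $H^1$ of the smooth solenoidal fields with compact support in $\Omega$, and $\W_\sigma=H^2\cap\V_\sigma$. On $\T^2$ they contain the constants. We denote by $\P$ the Leray projection and by $\A=-\P\Delta$ the Stokes operator. We have $\|\nabla\ww\|\le\sqrt2\|D\ww\|$ on $\V_\sigma$ and $\|\ww\|_{H^2}\le C(\|\A\ww\|+\|\ww\|)$ on $\W_\sigma$. The space
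$$
\X_T=C([0,T];\V_\sigma)\cap L^2_T\W_\sigma\cap W^{1,2}(0,T;\H_\sigma)
$$
is endowed with the sum of the three norms. For $d\le3$, interpolation yields, with $C$ independent of $T$,
\begin{equation}\label{Xemb}
\|\ww\|_{L^\infty_TL^6}+\|\ww\|_{L^4_TL^\infty}+\|\nabla\ww\|_{L^4_TL^3}+\|\nabla\ww\|_{L^2_TL^3}\le C\|\ww\|_{\X_T}.
\end{equation}

A pair $(\phi,\mu)\in H^2\times H^1$ is called \emph{admissible} if $\partial_\n\phi=0$, $|\overline\phi|<1$, and
$$
\xi:=\mu+\Delta\phi+\theta_0\phi\in\partial F(\phi)\quad\text{a.e. in }\Omega .
$$
In particular $|\phi|\le1$. The next lemma is known, see \cite{MZ2004,A2009,GMT2019}. We include its proof because we need constants which are uniform down to $\theta=0$.

\begin{lemma}\label{L-ell}
Let $d=2$, and let $(\phi,\mu)$ be admissible with $|\overline\phi|\le\kappa<1$. Then
\begin{gather}
\|\mu\|_{H^1}+\|\xi\|_6+\|\phi\|_{W^{2,6}}\le C(1+\|\nabla\mu\|),\label{e1}\\
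\|\Delta\phi\|^2\le(\nabla\mu,\nabla\phi)+\theta_0\|\nabla\phi\|^2,\label{e2}
\end{gather}
where $C=C(\Omega,\kappa,\theta_0)$. If $\theta\ge\theta_*>0$ and $\|\nabla\mu\|\le K$, then $|\phi|\le1-\delta$ for some $\delta=\delta(\Omega,\kappa,\theta_0,\theta_*,K)>0$.
\end{lemma}

\begin{proof}
Let $g=\mu+(1+\theta_0)\phi$. By the theory of monotone operators \cite{Brezis}, the Neumann problem $-\Delta\phi+\phi+\partial F(\phi)\ni g$ has a unique solution in $H^2$. It is the weak $H^2$ limit of the solutions $\phi_\lambda$ obtained by replacing $\partial F$ with its Yosida approximation $F_\lambda'$, which is Lipschitz, nondecreasing, and vanishes at $0$. We test the approximate equation with $-\Delta\phi_\lambda$ and with $|F'_\lambda(\phi_\lambda)|^{p-2}F'_\lambda(\phi_\lambda)$. In the limit we obtain \eqref{e2} and $\|\xi\|_p\le\|g\|_p$ for $2\le p<\infty$.

For $r=\overline\phi+(1-\kappa)\operatorname{sign}\xi\in[-1,1]$, convexity gives $\xi(r-\phi)\le F(r)-F(\phi)\le\theta_0$. Hence
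$$
(1-\kappa)\|\xi\|_1\le(\xi,\phi-\overline\phi)+\theta_0|\Omega|\le(\mu-\overline\mu,\phi)+C\le C(1+\|\nabla\mu\|).
$$
This bounds $\overline\mu=\overline\xi-\theta_0\overline\phi$, and \eqref{e1} follows by elliptic regularity.

Under the last assumptions, $\|\xi\|_p\le C\sqrt p\,\|g\|_{H^1}\le C\sqrt p$ for all $p\ge2$. Expanding the exponential,
$$
\int_\Omega(1-|\phi|)^{-3}\,\d x\le\int_\Omega\mathrm e^{6|\xi|/\theta_*}\,\d x\le C .
$$
Let $\varepsilon=1-|\phi(x_0)|$. Since $\phi$ is Lipschitz by \eqref{e1}, the left-hand side is at least $\int_\Omega(\varepsilon+C|x-x_0|)^{-3}\,\d x\ge c/\varepsilon$. This bounds $\varepsilon$ from below.
\end{proof}

For $d=2$, every admissible pair satisfies
\begin{equation}\label{grad}
\xi\nabla\phi=\nabla F(\phi),\qquad-\div(\nabla\phi\otimes\nabla\phi)=\mu\nabla\phi-\nabla\big(\tfrac12|\nabla\phi|^2+\Psi(\phi)\big).
\end{equation}
Indeed, if $\theta>0$ then $\phi$ is separated from $\pm1$. If $\theta=0$, both sides of the first identity vanish, because $\nabla\phi=0$ a.e. on $\{|\phi|=1\}$.

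We also use the following chain rule, which is \cite[Lemme 3.3]{Brezis} applied to the convex part of $\Ef$ in the norm $\|\cdot\|_*$. Let $\phi\in L^2_TH^1\cap W^{1,2}(0,T;(H^1)')$ have constant mean, let $\mu\in L^2_TH^1$, and let $(\phi(t),\mu(t))$ be admissible for a.e. $t$. Then $\Ef(\phi)$ is absolutely continuous on $[0,T]$ and
\begin{equation}\label{chain}
\ddt\Ef(\phi)=\langle\partial_t\phi,\mu\rangle .
\end{equation}

The second lemma is a linear version of the velocity estimates in \cite{GMT2019,G2021}.

\begin{lemma}\label{L-lin}
Let $d\in\{2,3\}$ and $T\le\Lambda$. Assume that $\Lambda^{-1}\le a_1,a_2\le\Lambda$ in $\Omega\times(0,T)$ and
$$
\|\nabla a_2\|_{L^\infty_TL^\infty}+\|\partial_ta_2\|_{L^2_TL^4}+\|\M\|_{L^4_TL^{2d}}\le\Lambda .
$$
For all $\ww_0\in\V_\sigma$ and $\ff\in L^2_TL^2$ there is $\ww\in\X_T$ such that
$$
\P\big(a_1\partial_t\ww+(\M\cdot\nabla)\ww-\div(a_2D\ww)-\ff\big)=\mathbf 0,\qquad\ww(0)=\ww_0,
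$$
and $\|\ww\|_{\X_T}\le C(\Omega,\Lambda)\big(\|\ww_0\|_{H^1}+\|\ff\|_{L^2_TL^2}\big)$.
\end{lemma}

\begin{proof}
The problem is linear, so it suffices to prove the estimate for the Galerkin approximations built on the eigenfunctions of $\A$. We denote them again by $\ww$. Write $\A\ww=-\Delta\ww+\nabla\pi$ with $\overline\pi=0$. The map $\ww\mapsto\pi$ is bounded from $\W_\sigma$ to $H^1$, hence compact into $L^2$. Therefore $\|\pi\|\le\varepsilon\|\ww\|_{H^2}+C_\varepsilon\|\ww\|$ for every $\varepsilon>0$. Testing with $\A\ww$ gives
$$
\frac12\int_\Omega a_2|\A\ww|^2\,\d x=\Big(\ff-a_1\partial_t\ww-(\M\cdot\nabla)\ww+D\ww\nabla a_2-\frac12\pi\nabla a_2,\A\ww\Big).
$$
Since $\|(\M\cdot\nabla)\ww\|^2\le C\|\M\|_{2d}^2\|\ww\|_{H^1}\|\ww\|_{H^2}$, it follows that
\begin{equation}\label{linH2}
\|\ww\|_{H^2}\le C\big(\|\partial_t\ww\|+\|\ff\|+(1+\|\M\|_{2d}^2)\|\ww\|_{H^1}\big).
\end{equation}
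Testing with $\partial_t\ww$ gives
$$
\frac12\ddt\int_\Omega a_2|D\ww|^2\,\d x+\int_\Omega a_1|\partial_t\ww|^2\,\d x=\frac12\int_\Omega\partial_ta_2|D\ww|^2\,\d x+\big(\ff-(\M\cdot\nabla)\ww,\partial_t\ww\big).
$$
The first term on the right is at most $C\|\partial_ta_2\|_4\|\ww\|_{H^1}\|\ww\|_{H^2}$. By \eqref{linH2} and Young's inequality,
$$
\ddt\int_\Omega|\ww|^2+a_2|D\ww|^2\,\d x+c\|\partial_t\ww\|^2\le C\big(1+\|\M\|_{2d}^4+\|\partial_ta_2\|_4^2\big)\|\ww\|_{H^1}^2+C\|\ff\|^2 .
$$
We conclude by Gronwall's lemma and \eqref{linH2}.
\end{proof}

\section{Main results}\label{MR}

We call $(\uu_0,\phi_0)$ a \emph{regular datum} if $\uu_0\in\V_\sigma$ and $(\phi_0,\mu_0)$ is admissible for some $\mu_0$. For $\theta>0$ these are the data considered in \cite{G2021,G2022}. A \emph{strong solution} on $[0,T]$ is a quadruple $(\uu,P,\phi,\mu)$ with
\begin{equation}\label{SS}
\begin{gathered}
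\uu\in\X_T,\qquad P\in L^2_TH^1,\quad\overline P=0,\\
\phi\in L^\infty_TW^{2,6}\cap W^{1,2}(0,T;H^1),\qquad\mu\in L^\infty_TH^1\cap L^2_TH^3,
\end{gathered}
\end{equation}
which satisfies \eqref{AGG} and \eqref{bcic} almost everywhere. The domain of $\partial F$ is $I_\theta=(-1,1)$ for $\theta>0$, and $I_0=[-1,1]$. Our condition on the coefficients is
\begin{equation}\label{Pos}
\rho>0\quad\text{and}\quad\nu>0\quad\text{on }I_\theta .
\end{equation}

\begin{theorem}\label{mr1}
Assume \eqref{standing} and \eqref{Pos}. Let $\Omega$ be a bounded domain of class $C^3$ in $\mathbb R^2$, or let $\Omega=\T^2$ with $m\equiv1$ and $\nu$ affine. For every regular datum there is $(\uu,P,\phi,\mu)$, defined for all $t\ge0$, which is the unique strong solution on $[0,T]$ for every $T>0$. It has the following properties.
\begin{itemize}
\item[(i)] We have $\|\mu\|_{L^\infty(0,\infty;H^1)}+\|\phi\|_{L^\infty(0,\infty;W^{2,6})}\le K$. The constant $K$ depends only on $\Omega$, $m$, $\theta_0$, $\overline{\phi_0}$, and upper bounds for $E(\uu_0,\phi_0)$, $\|\nabla\mu_0\|$ and $(\rho_1+\rho_2)^{-1}$. In particular, it is independent of the viscosity and of the density ratio.
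\item[(ii)] If $\theta>0$, then $|\phi|\le1-\delta$ in $\overline\Omega\times[0,\infty)$, where $\delta>0$ depends only on $\theta$ and on the quantities listed in {\rm(i)}. Moreover, $\phi\in L^\infty(0,\infty;H^3)$ and $\mu\in C([0,T];H^1)\cap W^{1,2}(0,T;(H^1)')$ for all $T$.
\item[(iii)] Let $(\rho_1^n,\rho_2^n,\theta^n,\nu^n)$ satisfy the assumptions of the theorem and converge to $(\rho_1,\rho_2,\theta,\nu)$ in $\mathbb R^3\times C^1([-1,1])$. Let $(\uu_0^n,\phi_0^n)$ be regular data for these coefficients which converge to $(\uu_0,\phi_0)$ in $\H_\sigma\times H^1$, with $\|\uu_0^n\|_{H^1}+\|\nabla\mu_0^n\|$ bounded. Then the corresponding solutions $(\uu_n,\phi_n)$ converge to $(\uu,\phi)$ in $C([0,T];\H_\sigma\times H^1)$ for all $T$.
\end{itemize}
\end{theorem}

For $\theta>0$ the theorem covers a liquid in contact with a vacuum, $\rho_2=\nu_2=0$. In bounded domains it also covers $\nu(r)=1-r^2$, for which both pure fluids are inviscid. Part (iii) includes the limits $\rho_2,\nu_2\to0$ at positive temperature, and the limit $\theta\to0$ for positive coefficients. The restriction on $m$ and $\nu$ on $\T^2$ is used only to quote \cite{G2021} for the existence of approximate solutions.

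Condition \eqref{Pos} cannot be weakened.

\begin{theorem}\label{mr2}
Let $d=2$, assume \eqref{standing}, and suppose that $\rho(r_0)\nu(r_0)=0$ for some $r_0\in I_\theta$. If $|r_0|=1$, suppose also that $\Omega$ contains a closed disc of radius $4/\sqrt{\theta_0}$. Then there is a regular datum which has either no strong solution on any interval $[0,T]$, or infinitely many global ones.
\end{theorem}

The last result does not require any separation from the pure phases.

\begin{theorem}\label{mr3}
Let $d\in\{2,3\}$ and assume \eqref{standing}. Let $(\uu,P,\phi,\mu)$ be a strong solution on $[0,T]$ such that $\rho(\phi)$ and $\nu(\phi)$ have positive lower bounds. Then there is no other strong solution on $[0,T]$ with the same initial datum.
\end{theorem}

For $d=3$, $m\equiv1$, $\theta>0$ and positive affine $\rho$ and $\nu$, \cite[Theorem 1.1]{G2022} provides a local strong solution for every regular datum. By Theorem \ref{mr3}, this solution is unique on its whole interval of existence, also when $\|\phi_0\|_\infty=1$.

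\begin{remark}
If $d=2$ and $\theta>0$, regular data are separated from $\pm1$ by Lemma \ref{L-ell}. Theorem \ref{mr1} thus says that the momentum equation never degenerates at a later time. Theorem \ref{mr2} refers to the class \eqref{SS}. It does not decide whether smooth solutions with $\nu\equiv0$ and $\rho_1\ne\rho_2$ are global, and we leave this question open.
\end{remark}

\section{Proof of Theorem \ref{mr1}: Estimates for the Concentration}\label{CH}

In this section $d=2$. We consider functions $\uu\in L^2_T\H_\sigma$, $\phi\in C([0,T];L^2)$ and $\mu\in L^2_TH^1$, for all $T>0$. We assume that $(\phi(t),\mu(t))$ is admissible for a.e. $t$, that $(\phi(0),\mu_0)$ is admissible, and that
\begin{equation}\label{CHw}
\langle\partial_t\phi,q\rangle+(m(\phi)\nabla\mu,\nabla q)=((1+\phi)\uu,\nabla q)\qquad\forall\,q\in H^1,\ \text{a.e. in }(0,\infty).
\end{equation}
The right-hand side equals $-(\uu\cdot\nabla\phi,q)$, and $\overline\phi$ is constant in time. We suppose that $|\overline\phi|\le\kappa<1$ and
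\begin{equation}\label{R}
\operatorname*{ess\,sup}_{t>0}\int_\Omega(1+\phi)|\uu|^2+|\nabla\phi|^2\,\d x+\int_0^\infty\|\nabla\mu\|^2\,\d t+\|\nabla\mu_0\|^2\le R .
\end{equation}
Then $|\phi(t)|\le1$ and $\|\nabla\phi(t)\|^2\le R$ for every $t\ge0$. We set
$$
\DD(t)=1+\int_\Omega m(\phi(t))|\nabla\mu(t)|^2\,\d x .
$$

\begin{proposition}\label{P-key}
There is $K_0=K_0(\Omega,m,\theta_0,\kappa,R)$ such that $\DD\le K_0$ a.e. in $(0,\infty)$.
\end{proposition}

The proof occupies the next two subsections. The constants in them depend only on $\Omega,m,\theta_0,\kappa,R$.

\subsection{Forward Averages of the Dissipation}
Fix $s\ge0$ and put $\phi^s=\phi(s)$. Suppose that $(\phi^s,\eta)$ is admissible for some $\eta$, and define
$$
\xi^s=\eta+\Delta\phi^s+\theta_0\phi^s,\qquad Y=1+\int_\Omega m(\phi^s)|\nabla\eta|^2\,\d x .
$$
We claim that there are $h_0\in(0,1]$ and $C_0>0$ such that
\begin{equation}\label{avg}
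\frac1h\int_s^{s+h}\DD\,\d\tau\le Y\big(1+C_0(hY)^{1/16}\big)\qquad\text{whenever }0<hY\le h_0 .
\end{equation}
Let $t=s+h$, $\varepsilon=hY$, $\psi=\phi-\phi^s$ and $z=\mu-\eta$. Note that $h\le\varepsilon\le1$ and $\overline\psi=0$.

\smallskip
\emph{Step 1: the relative energy.} By convexity of $F$ and \eqref{interp},
\begin{align*}
\mathcal R:=\Ef(\phi)-\Ef(\phi^s)-(\eta,\psi)&=\frac12\|\nabla\psi\|^2-\frac{\theta_0}2\|\psi\|^2+\int_\Omega F(\phi)-F(\phi^s)-\xi^s\psi\,\d x\\
&\ge\frac14\|\nabla\psi\|^2-\frac{\theta_0^2}4\|\psi\|_*^2 .
\end{align*}
By \eqref{chain} and \eqref{CHw},
$$
\mathcal R'=\langle\partial_t\phi,z\rangle=-(m(\phi)\nabla\mu,\nabla z)-(\uu\cdot\nabla\phi,z).
$$
We insert $2\nabla\mu\cdot\nabla z=|\nabla\mu|^2+|\nabla z|^2-|\nabla\eta|^2$ and integrate over $(s,t)$. Since $\mathcal R(s)=0$, we get
\begin{equation}\label{rel}
\frac12\|\nabla\psi(t)\|^2+\int_s^t\DD+m_*\|\nabla z\|^2\,\d\tau\le hY+\frac{\theta_0^2}2\|\psi(t)\|_*^2+I_1+I_2,
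\end{equation}
where
$$
I_1=\int_s^t\!\!\int_\Omega\big(m(\phi)-m(\phi^s)\big)|\nabla\eta|^2\,\d x\,\d\tau,\qquad I_2=-2\int_s^t(\uu\cdot\nabla\phi,z)\,\d\tau .
$$
We have $|I_1|\le ChY$. Since $\|(1+\phi)\uu\|^2\le2R$, we also have $|I_2|\le m_*\int_s^t\|\nabla z\|^2\,\d\tau+Ch$ and $\|\partial_t\phi\|_*^2\le C\DD$. The latter gives $\|\psi(t)\|_*^2\le Ch\int_s^t\DD\,\d\tau$, which is absorbed in \eqref{rel} if $h_0$ is small. As $t$ may be replaced by any time in $(s,t)$, we obtain
\begin{equation}\label{crude}
\sup_{[s,t]}\|\nabla\psi\|^2+\int_s^t\DD\,\d\tau\le ChY,\qquad\sup_{[s,t]}\|\psi\|_*^2\le Ch^2Y .
\end{equation}
Let $N=(Y+\DD)^{1/2}\ge1$. By Lemma \ref{L-ell}, \eqref{R} and \eqref{crude},
\begin{equation}\label{N}
\|z\|_{H^1}+\|\nabla\phi\|_\infty+\|\nabla\phi^s\|_\infty+\|\psi\|_{H^2}^2\le CN,\qquad\int_s^tN^2\,\d\tau\le ChY .
\end{equation}

\emph{Step 2: the mobility term.} Agmon's inequality, \eqref{interp}, \eqref{crude} and \eqref{N} give
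\begin{equation}\label{Linf}
\|\psi\|_\infty^8\le C\|\psi\|_*^2\|\nabla\psi\|^2\|\psi\|_{H^2}^4\le Ch^3Y^2N^2\qquad\text{a.e. in }(s,t).
\end{equation}
The average of the right-hand side over $(s,t)$ is at most $C\varepsilon^3$. By H\"older's inequality,
\begin{equation}\label{I1}
|I_1|\le CY\int_s^t\|\psi\|_\infty\,\d\tau\le ChY\varepsilon^{3/8}.
\end{equation}

\emph{Step 3: the drift term.} We first show that $z$ is small away from the pure phases. Let $\chi=(1-\phi^2)(1-(\phi^s)^2)$. At points where $\chi>0$ we have $\xi=F'(\phi)$ and $\xi^s=F'(\phi^s)$, and $F''(r)=\theta/(1-r^2)\le\theta/\chi$ for $r$ between $\phi$ and $\phi^s$. Hence $\chi|\xi-\xi^s|\le\theta_0|\psi|$ a.e. in $\Omega$. Multiplying
\begin{equation}\label{z}
z=-\Delta\psi+\xi-\xi^s-\theta_0\psi
\end{equation}
by $\chi z$ and using \eqref{crude} and \eqref{N}, we find
$$
\int_\Omega\chi z^2\,\d x\le\|\nabla\psi\|\|\nabla(\chi z)\|+2\theta_0\|\psi\|\|z\|\le C\varepsilon^{1/2}N^2 .
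$$
Let $k\in(0,\frac12]$. On the set $\Omega_k=\{|\phi|<1-k\}$ we have $k^2\le(1-\phi^2)^2\le\chi+2|\psi|$. Therefore
\begin{equation}\label{zk}
k^2\int_{\Omega_k}z^2\,\d x\le\int_\Omega\chi z^2\,\d x+2\|\psi\|\|z\|_4^2\le C\varepsilon^{1/2}N^2 .
\end{equation}
Now split $r=b(r)+\ell(r)$, where $\ell(r)=\max\{-1,\min\{1,r/(1-k)\}\}$. On $[-1,1]$ we have $|b(r)|\le\min\{k,1+r\}$, so $\|b(\phi)\uu\|^2\le kR$. Moreover, $|\nabla\ell(\phi)|\le2|\nabla\phi|\mathbf 1_{\Omega_k}$ and $\|\uu\|_{L^2(\Omega_k)}^2\le R/k$. By \eqref{N} and \eqref{zk},
$$
|(\uu\cdot\nabla\phi,z)|\le|(b(\phi)\uu,\nabla z)|+|(\uu\cdot\nabla\ell(\phi),z)|\le C\big(k^{1/2}+k^{-3/2}\varepsilon^{1/4}\big)N^2 .
$$
The choice $k=\frac12\varepsilon^{1/8}$ gives $|I_2|\le ChY\varepsilon^{1/16}$. Inserting this bound, \eqref{I1} and \eqref{crude} in \eqref{rel}, we obtain \eqref{avg}.

\subsection{From Averages to a Pointwise Bound}
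For every $t\ge0$ define
$$
y(t)=1+\inf\Big\{\int_\Omega m(\phi(t))|\nabla\eta|^2\,\d x:\ (\phi(t),\eta)\text{ is admissible}\Big\}\in[1,\infty].
$$
Then $y\le\DD$ a.e., and $y(0)\le1+m^*R$. Suppose that $t_n\to t$ and that $(\phi(t_n),\eta_n)$ are admissible pairs with $\|\nabla\eta_n\|$ bounded. By \eqref{e1}, along a subsequence $\eta_n\rightharpoonup\eta$ in $H^1$, while $\phi(t_n)\to\phi(t)$ uniformly and weakly in $H^2$. The graph of $\partial F$ is strongly-weakly closed in $L^2\times L^2$, so $(\phi(t),\eta)$ is admissible. It follows that $y$ is lower semicontinuous, and that the infimum is attained whenever it is finite. Thus \eqref{avg} holds with $Y=y(s)$.

We claim that there is $c>0$ such that
\begin{equation}\label{double}
y(t)\le2y(s)\qquad\text{whenever }s<t\text{ and }(t-s)y(s)\le c .
\end{equation}
Let $Y=y(s)$ and $L=34\,C_0(2Y)^{17/16}$. Choose $c\le h_0/2$ so small that $34\,C_0\,2^{17/16}c^{1/16}\le1$. The lower semicontinuous function
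$$
g(\tau)=y(\tau)+L(t-\tau)^{1/16}
$$
attains its minimum over $[s,t]$ at some point $\sigma$, and $y(\sigma)\le g(\sigma)\le g(s)\le2Y$. Suppose that $\sigma<t$. Averaging the inequality $g\ge g(\sigma)$ over $(\sigma,t)$, we get
$$
\frac1{t-\sigma}\int_\sigma^t\DD\,\d\tau\ge y(\sigma)+\frac L{17}(t-\sigma)^{1/16}\ge y(\sigma)+2C_0\,y(\sigma)^{17/16}(t-\sigma)^{1/16}.
$$
Since $(t-\sigma)y(\sigma)\le2c\le h_0$, this contradicts \eqref{avg} at the time $\sigma$. Hence $\sigma=t$, which proves \eqref{double}.

Let $t_1=c/(1+m^*R)$. By \eqref{double}, $y\le2(1+m^*R)$ on $[0,t_1]$. If $t>t_1$, then \eqref{double} implies $y(t-h)\ge\min\{y(t)/2,\,c/h\}$ for $0<h\le t_1$. Consequently,
$$
t_1+m^*R\ge\int_{t-t_1}^t\DD\,\d\tau\ge\int_0^{t_1}\min\Big\{\frac{y(t)}2,\frac ch\Big\}\,\d h\ge c\log\frac{t_1y(t)}{2c}.
$$
So $y\le K_0$ on $[0,\infty)$ for a suitable $K_0$. Finally, letting $h\to0$ in \eqref{avg} gives $\DD(s)\le y(s)$ at every Lebesgue point $s$ of $\DD$. This proves Proposition \ref{P-key}.\qed

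\subsection{High-Order Estimates}
Unlike the previous bound, the next one depends on $\nabla\uu$. For $\theta>0$, estimates of this kind are proved in \cite[Theorem 2.4]{AGG2024} and \cite{GOW2026}. We derive it from \eqref{rel}, which also covers $\theta=0$. The treatment of the drift is a finite difference form of the cancellation used in \cite{AGG2024}.

\begin{proposition}\label{P-high}
Let $T>0$, and assume in addition that $\|\uu\|_{L^\infty_{T+1}L^2}+\|\uu\|_{L^2_{T+1}H^1}\le R_1$. Then
$$
\|\partial_t\phi\|_{L^2_TH^1}+\|\mu\|_{L^2_TH^3}\le C(\Omega,m,\theta_0,\kappa,R,R_1,T).
$$
\end{proposition}

\begin{proof}
By Proposition \ref{P-key} and \eqref{e1}, the norms $\|\mu\|_{H^1}$, $\|\xi\|_6$ and $\|\phi\|_{W^{2,6}}$ are essentially bounded. Let $0<h\le h_0/K_0$. For a.e. $s\in(0,T)$ we use \eqref{rel} with $t=s+h$ and $\eta=\mu(s)$, so that $Y=\DD(s)\le K_0$. By \eqref{crude}, \eqref{interp} and \eqref{Linf}, on $[s,t]$ we have
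\begin{equation}\label{small}
\|\psi\|_*\le Ch,\qquad\|\psi\|^2\le Ch\|\nabla\psi\|,\qquad\|\psi\|_\infty\le Ch^{3/8}.
\end{equation}
By \eqref{grad}, $(\uu\cdot\nabla\phi,\xi)=(\uu\cdot\nabla\phi^s,\xi^s)=0$. Hence \eqref{z} gives
$$
(\uu\cdot\nabla\phi,z)=\big(\nabla(\uu\cdot\nabla\phi),\nabla\psi\big)-(\uu\cdot\nabla\psi,\xi^s)-\theta_0(\uu\cdot\nabla\phi,\psi),
$$
and so $|I_2|\le C\int_s^t\|\uu\|_{H^1}\|\nabla\psi\|\,\d\tau$.

To estimate $I_1$, we approximate $\eta$ by the function $q$ with zero mean which satisfies, for all $v\in H^1$,
$$
(m(\phi^s)\nabla q,\nabla v)=\frac1h\int_s^t(m(\phi)\nabla\mu,\nabla v)\,\d\tau=-\frac1h\Big(\psi(t)+\int_s^t\uu\cdot\nabla\phi\,\d\tau,\,v\Big).
$$
The first expression gives $\|\nabla q\|\le C$. The second one and \eqref{ell} give $\|q\|_{H^2}\le C(1+\|\psi(t)\|/h)$. Thus $\|\nabla q\|_4^2\le C(1+\|\psi(t)\|/h)$. Taking $v=q-\eta$ and writing
$$
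m(\phi)\nabla\mu-m(\phi^s)\nabla\eta=m(\phi)\nabla z+\big(m(\phi)-m(\phi^s)\big)\nabla\eta,
$$
we also find $\|\nabla(q-\eta)\|^2\le\frac Ch\int_s^t\|\nabla z\|^2\,\d\tau+Ch^{3/4}$. Therefore, by \eqref{small},
\begin{align*}
|I_1|&\le C\int_s^t\|\psi\|_\infty\|\nabla(q-\eta)\|^2+\|\psi\|\|\nabla q\|_4^2\,\d\tau\\
&\le Ch^{3/8}\int_s^t\|\nabla z\|^2\,\d\tau+Ch^{17/8}+C\Big(h^2+\|\psi(t)\|^2+\frac1h\int_s^t\|\psi\|^2\,\d\tau\Big)\\
&\le Ch^{3/8}\int_s^t\|\nabla z\|^2\,\d\tau+Ch^2+\frac14\|\nabla\psi(t)\|^2+C\int_s^t\|\nabla\psi\|\,\d\tau .
\end{align*}
For small $h$, inequality \eqref{rel} now yields
$$
\frac14\|\nabla\psi(s+h)\|^2\le Ch^2+\int_0^h\DD(s)-\DD(s+r)\,\d r+C\int_0^h\big(1+\|\uu(s+r)\|_{H^1}\big)\|\nabla\psi(s+r)\|\,\d r .
$$
We integrate over $s\in(0,T)$ and use $\int_0^T\DD(s)-\DD(s+r)\,\d s\le K_0r$. The bounded function
$$
\omega(h)=\sup_{0<r\le h}\|\nabla\phi(\cdot+r)-\nabla\phi\|_{L^2_TL^2}
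$$
then satisfies $\omega(h)^2\le Ch^2+Ch\,\omega(h)$. Hence $\omega(h)\le Ch$, which is the bound on $\partial_t\phi$. It follows that $\partial_t\phi+\uu\cdot\nabla\phi$ is bounded in $L^2_TH^1$, and \eqref{CHw} and \eqref{ell} give the bound on $\mu$.
\end{proof}

\section{Proof of Theorem \ref{mr1}: Global Existence}\label{Ex}

Let $d=2$. A \emph{weak solution} is a triple with $\uu\in C_{\rm w}([0,T];\H_\sigma)\cap L^2_T\V_\sigma$, $\phi\in C([0,T];L^2)\cap L^2_TH^2$ and $\mu\in L^2_TH^1$ for all $T$, which has the following properties. It attains the initial data, $(\phi(t),\mu(t))$ is admissible for a.e. $t$, and \eqref{CHw} holds. For all smooth solenoidal $\ww$ with compact support in $\Omega\times(0,\infty)$,
\begin{equation}\label{NSw}
\int_0^\infty-\big(\uu,\rho(\phi)\partial_t\ww+(\M\cdot\nabla)\ww\big)+(\nu(\phi)D\uu,D\ww)\,\d t=\int_0^\infty(\mu\nabla\phi,\ww)\,\d t .
\end{equation}
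Finally, for all $t\ge0$,
\begin{equation}\label{EI}
E(\uu(t),\phi(t))+\int_0^t\!\!\int_\Omega\nu(\phi)|D\uu|^2+m(\phi)|\nabla\mu|^2\,\d x\,\d\tau\le E(\uu_0,\phi_0).
\end{equation}
Global strong solutions are weak solutions, by \eqref{cont}, \eqref{grad} and \eqref{chain}. We use the following known result.

\medskip\noindent
(W) \emph{In the setting of Theorem \ref{mr1}, if $\theta>0$ and $\rho,\nu>0$ on $[-1,1]$, then every regular datum has a weak solution.}
\medskip

\noindent In bounded domains this is the existence theorem of \cite{ADG2013}; a boundary of class $C^2$ is sufficient, cf. \cite[Theorem 1.1 and Remark 1.2]{AGG2024}. On $\T^2$ it follows from \cite[Theorem 3.2]{G2021}.

\subsection{Energy Estimates and Separation}\label{S-sep}
Assume \eqref{Pos}, and consider a weak solution with a regular datum. The change $(\phi,\mu)\mapsto(-\phi,-\mu)$ exchanges the two fluids, so we may assume $\rho_1\ge\rho_2$. Then $\rho(\phi)\ge\frac14(\rho_1+\rho_2)(1+\phi)$. Since $\Psi\ge-\theta_0/2$, inequality \eqref{EI} implies \eqref{R}, with $R$ depending only on the quantities listed in Theorem \ref{mr1}(i). The viscous term in \eqref{EI} is not used here.

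Proposition \ref{P-key} and Lemma \ref{L-ell} now give the bound in (i). In particular, $\phi$ is continuous on $\overline\Omega\times[0,\infty)$. If $\theta>0$, they also give $|\phi|\le1-\delta$ as stated in (ii). Thus, for every $\theta\ge0$, the values of $\phi$ lie in a compact subset of $I_\theta$. By \eqref{Pos}, there is $\lambda>0$ such that
\begin{equation}\label{lambda}
\rho(\phi)\ge\lambda,\qquad\nu(\phi)\ge\lambda\qquad\text{in }\Omega\times(0,\infty).
\end{equation}

\subsection{High-Order Estimates for the Velocity}\label{S-vel}
We show that the weak solution is strong by a linearization argument, cf. \cite{AGG2024,GOW2026}. Fix $T>0$. By \eqref{EI} and \eqref{lambda}, $\uu$ is bounded in $L^\infty_{T+1}L^2\cap L^2_{T+1}H^1$, so Proposition \ref{P-high} applies. By Ladyzhenskaya's inequality, $\uu$, $\nabla\mu$ and $\M$ are bounded in $L^4_TL^4$. Let $\vv\in\X_T$ be given by Lemma \ref{L-lin} with $a_1=\rho(\phi)$, $a_2=\nu(\phi)$, $\ff=\mu\nabla\phi$ and initial value $\uu_0$.

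By density and the weak continuity of $\rho(\phi)\uu$, identity \eqref{NSw} holds on $(0,T)$ for all $\ww\in\X_T$ with $\ww(T)=\mathbf 0$, with the term $(\rho(\phi_0)\uu_0,\ww(0))$ added on the right. Because of \eqref{cont}, $\vv$ satisfies the same identity, with the same $\M$. Subtracting,
$$
\int_0^T\big(\uu-\vv,\,-\rho(\phi)\partial_t\ww-(\M\cdot\nabla)\ww-\div(\nu(\phi)D\ww)\big)\,\d t=0 .
$$
By Lemma \ref{L-lin} with time reversed, we can choose $\ww$ so that the Leray projection of the second factor is $\uu-\vv$. Hence $\uu=\vv\in\X_T$, and the Helmholtz decomposition provides $P\in L^2_TH^1$.

The solution is therefore strong. Its norms in \eqref{SS} are bounded in terms of $\Omega$, $m$, $\theta_0$, $T$, and upper bounds for
\begin{equation}\label{dep}
\lambda^{-1},\quad(1-|\overline{\phi_0}|)^{-1},\quad\rho_1+\rho_2,\quad\|\nu\|_{C^1},\quad\|\uu_0\|_{H^1},\quad\|\phi_0\|_{H^1},\quad\|\nabla\mu_0\| .
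\end{equation}
If $\theta>0$, the separation gives $-\Delta\phi=\mu-\Psi'(\phi)\in L^\infty(0,\infty;H^1)$ and $\partial_t\mu=-\Delta\partial_t\phi+\Psi''(\phi)\partial_t\phi\in L^2_T(H^1)'$. Together with $\mu\in L^2_TH^3$ and $\partial_\n\mu=0$, this yields the remaining claims of (ii).

\subsection{Passage to the Limit}\label{S-lim}
Let coefficients and data converge as in Theorem \ref{mr1}(iii), and let $(\uu_n,\phi_n,\mu_n)$ be corresponding weak solutions. We show that a subsequence converges to a global strong solution of the limit problem.

The bounds of Section \ref{S-sep} on $\mu_n$ are uniform for large $n$. If $\theta>0$, then $\theta^n\ge\theta/2$ for large $n$, so the $\phi_n$ take values in a fixed compact subset of $I_\theta$. If $\theta=0$, this is trivially true. Since $\rho^n\to\rho$ and $\nu^n\to\nu$ uniformly, \eqref{lambda} holds with the same $\lambda$ for all large $n$. By \eqref{dep}, the solutions are bounded in the class \eqref{SS} for every $T$.

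By the Aubin-Lions-Simon lemma and a diagonal argument, a subsequence converges weakly-star in these spaces, and
$$
\uu_n\to\uu\ \text{ in }C([0,T];\H_\sigma)\cap L^2_T\V_\sigma,\qquad\phi_n\to\phi\ \text{ in }C([0,T];C^1(\overline\Omega))
$$
for all $T$. This suffices to pass to the limit in \eqref{AGG}$_{1,2,3}$ and \eqref{bcic}. Let $F_n$ denote $F$ with $\theta^n$ in place of $\theta$. Then
$$
F_n(r)\ge F_n(\phi_n)+\xi_n(r-\phi_n)\qquad\forall\,r\in[-1,1].
$$
Since $F_n\to F$ uniformly on $[-1,1]$ and $\xi_n\rightharpoonup\xi$ in $L^2_TL^2$, this inequality passes to the limit and gives $\xi\in\partial F(\phi)$. Hence the limit is a strong solution on $[0,T]$ for every $T$.

\subsection{Existence of Global Strong Solutions}
We take $\rho_i^n=\rho_i+\frac1n$, $\nu^n=\nu+\frac1n$ and $\uu_0^n=\uu_0$. If $\theta>0$, we take $\theta^n=\theta$ and $\phi_0^n=\phi_0$. If $\theta=0$, we take $\theta^n=\theta_0/(2n)$, and we let $\phi_0^n\in H^2$ solve the Neumann problem
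$$
-\Delta\phi_0^n+\phi_0^n+F_n'(\phi_0^n)=g:=\mu_0+(1+\theta_0)\phi_0 .
$$
On $\{v\in H^1:|v|\le1\}$, the function $\phi_0$ minimizes $\mathcal I(v)=\frac12\|v\|_{H^1}^2-(g,v)$, and $\phi_0^n$ minimizes $\mathcal I(v)+\int_\Omega F_n(v)\,\d x$. Since $0\le F_n\le\theta^n$ on $[-1,1]$,
$$
\tfrac12\|\phi_0^n-\phi_0\|_{H^1}^2\le\mathcal I(\phi_0^n)-\mathcal I(\phi_0)\le\theta^n|\Omega|\to0 .
$$
Moreover, $\mu_0^n=g-(1+\theta_0)\phi_0^n$ is bounded in $H^1$, and $(\phi_0^n,\mu_0^n)$ is admissible for $F_n$.

In both cases (W) provides weak solutions, and Section \ref{S-lim} yields a global strong solution. It satisfies (i) and (ii) by Sections \ref{S-sep} and \ref{S-vel}. Uniqueness and (iii) are proved in Section \ref{Un}.

\section{Proof of Theorem \ref{mr2}: Optimality of the Range}\label{Opt}

If $\rho\equiv0$, we choose $r_0=0$. If $|r_0|=1$, then $\theta=0$, and by symmetry we assume $r_0=-1$.

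\subsection{An Equilibrium}
We construct an admissible pair $(\phi_*,\mu_*)$ such that $\mu_*$ is constant and $\phi_*=r_0$ in a disc $B\Subset\Omega$. If $|r_0|<1$, we take $\phi_*\equiv r_0$.

If $r_0=-1$, we use a radial solution of the obstacle problem, cf. \cite{BE1991}. Let $j\approx3.83$ be the first positive critical point of the Bessel function $J_0$. On $[0,j]$ this function decreases from $1$ to $J_0(j)\in(-1,0)$. Let $x_0$ be the center of the disc in the statement, put $\varrho=\sqrt{\theta_0}\,|x-x_0|$, and set
$$
\phi_*=-1+\tfrac12\big(J_0(\min\{\varrho,j\})-J_0(j)\big),\qquad\mu_*=\theta_0\big(1+\tfrac12J_0(j)\big).
$$
Then $\phi_*\in W^{2,\infty}$ and $-1\le\phi_*\le0$. The function $\xi_*=\mu_*+\Delta\phi_*+\theta_0\phi_*$ vanishes on $\{\varrho<j\}$ and equals $\theta_0J_0(j)/2<0$ on $\{\varrho>j\}$. So the pair is admissible, and we take $B\subset\{\varrho>j\}$.

Let $\ww\neq\mathbf 0$ be a smooth solenoidal field with compact support in $B$. If $\rho(r_0)=\nu(r_0)=0$, then, by \eqref{grad}, $(\uu,\phi,\mu)=(\alpha t\ww,\phi_*,\mu_*)$ defines a global strong solution with datum $(\mathbf 0,\phi_*)$ for every $\alpha\in\mathbb R$. This proves the theorem in that case.

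\subsection{Nonexistence}
Two cases remain. In both we take $\phi_0=\phi_*$.
\begin{itemize}
\item[(a)] If $\rho(r_0)=0<\nu(r_0)$, we take $\uu_0=\ww$ and $\UU=\mathbf 0$.
\item[(b)] If $\nu(r_0)=0<\rho(r_0)$, we take $\uu_0=\UU=f(|x-x_1|)(x-x_1)^\perp$. Here $x_1$ is the center of $B$, and $f\not\equiv0$ is continuous and piecewise linear, with $\UU$ supported in an annulus inside $B$.
\end{itemize}
In case (b), $\UU$ is solenoidal and Lipschitz, $(\UU\cdot\nabla)\UU$ is a gradient, and $\UU\notin H^2$. Suppose that a strong solution exists on some interval $[0,T]$, and put $\vv=\uu-\UU$ and $\psi=\phi-\phi_*$.

If $|r_0|<1$, then $\psi\equiv0$. To see this, we use the entropy of \cite{EG1996}, defined by $G''=1/m$ and $G(r_0)=G'(r_0)=0$. By \eqref{e2},
$$
\ddt\int_\Omega G(\phi)\,\d x=-(\nabla\mu,\nabla\phi)\le-\|\Delta\psi\|^2+\theta_0\|\nabla\psi\|^2\le\frac{\theta_0^2}4\|\psi\|^2\le C\int_\Omega G(\phi)\,\d x,
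$$
and Gronwall's lemma applies.

For any $r_0$, consider
$$
\mathcal E=\int_\Omega\frac12\rho(\phi)|\vv|^2+\frac12|\nabla\psi|^2+\big(F(\phi)-F(\phi_*)-\xi_*\psi\big)\,\d x .
$$
The three terms are nonnegative, and $\mathcal E(0)=0$. Since $(\mu_*,\psi)=0$, the integral of the last two equals $\Ef(\phi)-\Ef(\phi_*)+\frac{\theta_0}2\|\psi\|^2$. We multiply \eqref{AGG}$_1$ by $\vv$ and use \eqref{cont}, \eqref{grad} and \eqref{chain}. As $\phi_*=r_0$ on the support of $\UU$ and $((\UU\cdot\nabla)\UU,\vv)=0$, we obtain
\begin{equation}\label{relE}
\begin{split}
&\mathcal E'+\int_\Omega\nu(\phi)|D\vv|^2+m(\phi)|\nabla\mu|^2\,\d x\\
&\quad=-(\nu(\phi)D\UU,D\vv)-\Big(\big((\rho(\phi)\vv+\beta\psi\UU+\J)\cdot\nabla\big)\UU,\vv\Big)\\
&\qquad+(\psi\UU,\nabla\mu)+\theta_0\big((\phi-r_0)\vv-m(\phi)\nabla\mu,\nabla\psi\big).
\end{split}
\end{equation}
After decreasing $T$, the following three facts hold.
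\begin{itemize}
\item In case (b), $\rho(\phi)$ has a positive lower bound. Indeed, $\rho(\phi_*)>0$ on $\overline\Omega$ and $\phi$ is continuous.
\item We have $|\phi-r_0|^2\le C\rho(\phi)$. This is clear if $|r_0|<1$ and in case (b). Otherwise $\rho(\phi)=\rho_1(1+\phi)/2$ with $\rho_1>0$.
\item We have $\int_\Omega\nu(\phi)|D\UU|^2\,\d x\le C\mathcal E$. The left-hand side vanishes except in case (b) with $r_0=-1$. There $\nu(\phi)\le C\psi\le C(-\xi_*\psi)$ in $B$.
\end{itemize}
By Young's and Poincar\'e's inequalities, \eqref{relE} then gives
$$
\mathcal E'+\frac12\int_\Omega\nu(\phi)|D\vv|^2\,\d x\le C\mathcal E .
$$
Hence $\mathcal E\equiv0$, $\phi\equiv\phi_*$ and $\nu(\phi)D\vv\equiv0$. In case (a) we get $D\uu=0$ in $B$, which contradicts $\uu\in C([0,T];\V_\sigma)$ and $\uu(0)=\ww$. In case (b) we get $\uu\equiv\UU$, which contradicts $\uu\in L^2_T\W_\sigma$.\qed

\section{Uniqueness}\label{Un}

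We prove Theorem \ref{mr3}. Let $(\tu,\widetilde P,\tp,\tm)$ be a second strong solution with the same datum, and let $\widetilde\M$ be its mass flux. We set
$$
\vv=\uu-\tu,\qquad\psi=\phi-\tp,\qquad z=\mu-\tm,\qquad a=m(\phi).
$$
Let $0<\tau\le\min\{1,T\}$ and $V=\|\vv\|_{L^2_\tau L^2}$. The constants below depend on the norms \eqref{SS} of the two solutions on $[0,T]$ and on the lower bounds for $\rho(\phi)$ and $\nu(\phi)$. They do not depend on $\tau$. All the embeddings we use hold for $d\le3$.

\subsection{The Difference of the Concentrations}
We have $\overline\psi=0$ and, for all $q\in H^1$,
\begin{equation}\label{Upsi}
(\partial_t\psi,q)=(\G-a\nabla z,\nabla q),\qquad\G=\phi\vv+\psi\tu-\big(m(\phi)-m(\tp)\big)\nabla\tm .
\end{equation}
By H\"older's inequality and interpolation between $H^1$ and $H^3$,
$$
\|\G\|\le\|\vv\|+g\|\nabla\psi\|,\qquad g=C(1+\|\tm\|_{H^2})\in L^4(0,T).
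$$
As in \cite{BB1999,CGGG2025}, let $\zeta$ be the function with zero mean such that $(a\nabla\zeta,\nabla q)=(\psi,q)$ for all $q\in H^1$. Then $\|\nabla\zeta\|$ is equivalent to $\|\psi\|_*$, and $\|\zeta\|_{H^2}\le C\|\psi\|$ by \eqref{ell}. Since $\partial_ta\in L^2_TL^6$, difference quotients show that $\zeta\in W^{1,2}(0,T;H^1)$ and
\begin{equation}\label{Uzeta}
(a\nabla\partial_t\zeta+\partial_ta\nabla\zeta,\nabla q)=(\partial_t\psi,q).
\end{equation}
We take $q=\zeta$ in \eqref{Upsi} and \eqref{Uzeta}. The monotonicity of $\partial F$ gives $(a\nabla z,\nabla\zeta)=(z,\psi)\ge\|\nabla\psi\|^2-\theta_0\|\psi\|^2$. Therefore, using \eqref{interp},
\begin{align*}
\frac12\ddt\int_\Omega a|\nabla\zeta|^2\,\d x+\|\nabla\psi\|^2&\le\theta_0\|\psi\|^2+\|\G\|\|\nabla\zeta\|+\frac12\|\partial_ta\|_3\|\nabla\zeta\|_6\|\nabla\zeta\|\\
&\le\frac12\|\nabla\psi\|^2+C\big(g^2+\|\partial_t\phi\|_{H^1}^2\big)\|\nabla\zeta\|^2+\|\vv\|\|\nabla\zeta\| .
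\end{align*}
Let $S=\|\nabla\zeta\|_{L^\infty_\tau L^2}+\|\nabla\psi\|_{L^2_\tau L^2}$. Gronwall's lemma gives $S^2\le C\tau^{1/2}VS$. Together with \eqref{interp}, this yields
\begin{equation}\label{US}
S\le C\tau^{1/2}V,\qquad\|\nabla\zeta\|_{L^4_\tau L^6}\le C\|\psi\|_{L^4_\tau L^2}\le CS .
\end{equation}

\subsection{The Difference of the Mass Fluxes}
We have no estimate of $\nabla z$ in terms of $V$. However, choosing $q=z+\partial_t\zeta$ in \eqref{Upsi} and \eqref{Uzeta} gives
$$
\|\nabla(z+\partial_t\zeta)\|\le C\|\G-\partial_ta\nabla\zeta\| .
$$
Let $\XXi=a\nabla\zeta$. Then $\XXi\in L^\infty_TH^1\cap W^{1,2}(0,T;L^2)$, $\XXi(0)=\mathbf 0$ and $\div\XXi=-\psi$. By \eqref{rhoJ},
$$
\M-\widetilde\M=\frac{\rho_1+\rho_2}2\vv+\beta(\G-a\nabla z)=\beta\,\partial_t\XXi+\Q,
$$
where
$$
\Q=\frac{\rho_1+\rho_2}2\vv+\beta\big(\G-\partial_ta\nabla\zeta-a\nabla(z+\partial_t\zeta)\big).
$$
Hence $\|\Q\|\le C\big(\|\vv\|+g\|\nabla\psi\|+\|\partial_ta\|_3\|\nabla\zeta\|_6\big)$. By H\"older's inequality in time and \eqref{US},
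\begin{equation}\label{UQ}
\|\Q\|_{L^{4/3}_\tau L^2}\le C(\tau^{1/4}V+S).
\end{equation}

\subsection{The Difference of the Velocities}
We estimate $V$ by duality, in the spirit of \cite{Hoff}. Since $\M\in L^4_TL^6$, Lemma \ref{L-lin} with time reversed provides $\ww\in\X_\tau$ such that
$$
\P\big(-\rho(\phi)\partial_t\ww-(\M\cdot\nabla)\ww-\div(\nu(\phi)D\ww)\big)=\vv,\qquad\ww(\tau)=\mathbf 0,\qquad\|\ww\|_{\X_\tau}\le CV .
$$
We subtract the two momentum equations in non-conservative form, multiply by $\ww$, and integrate over $\Omega\times(0,\tau)$. By \eqref{cont} and $\vv(0)=\mathbf 0$,
$$
V^2=\int_0^\tau\big(\rho(\phi)\partial_t\vv+(\M\cdot\nabla)\vv-\div(\nu(\phi)D\vv),\ww\big)\,\d t=\sum_{i=1}^5Z_i,
$$
where
\begin{gather*}
Z_1=-\beta\int_0^\tau(\psi\,\partial_t\tu,\ww)\,\d t,\qquad Z_2=-\int_0^\tau\big((\nu(\phi)-\nu(\tp))D\tu,D\ww\big)\,\d t,\\
Z_3=\int_0^\tau(\nabla\phi\otimes\nabla\psi+\nabla\psi\otimes\nabla\tp,\nabla\ww)\,\d t,\\
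Z_4=-\int_0^\tau\big((\Q\cdot\nabla)\tu,\ww\big)\,\d t,\qquad Z_5=-\beta\int_0^\tau\big((\partial_t\XXi\cdot\nabla)\tu,\ww\big)\,\d t .
\end{gather*}
By \eqref{Xemb} and \eqref{UQ},
\begin{align*}
|Z_1|&\le C\|\psi\|_{L^2_\tau L^3}\|\partial_t\tu\|_{L^2_\tau L^2}\|\ww\|_{L^\infty_\tau L^6}\le CSV,\\
|Z_2|&\le C\|\psi\|_{L^2_\tau L^6}\|\nabla\tu\|_{L^\infty_\tau L^2}\|\nabla\ww\|_{L^2_\tau L^3}\le CSV,\\
|Z_3|&\le C\|\nabla\psi\|_{L^2_\tau L^2}\|\nabla\ww\|_{L^2_\tau L^2}\le CSV,\\
|Z_4|&\le\|\Q\|_{L^{4/3}_\tau L^2}\|\nabla\tu\|_{L^\infty_\tau L^2}\|\ww\|_{L^4_\tau L^\infty}\le C(\tau^{1/4}V+S)V .
\end{align*}
In $Z_5$ we integrate by parts, first in time and then in space. There are no boundary terms, because $\XXi(0)=\mathbf 0$, $\ww(\tau)=\mathbf 0$ and $\ww=\mathbf 0$ on $\partial\Omega$. We get
$$
Z_5=\beta\int_0^\tau\big((\XXi\cdot\nabla)\tu,\partial_t\ww\big)-\big(\partial_t\tu,(\XXi\cdot\nabla)\ww-\psi\ww\big)\,\d t .
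$$
This computation is legitimate if $\tu$ is replaced by a field in $C^1([0,\tau];\W_\sigma)$. Such fields are dense in $\X_\tau$, and both sides are continuous on $\X_\tau$, so the identity holds for $\tu$. By \eqref{Xemb} and \eqref{US},
$$
|Z_5|\le C\|\XXi\|_{L^4_\tau L^6}\big(\|\nabla\tu\|_{L^4_\tau L^3}\|\partial_t\ww\|_{L^2_\tau L^2}+\|\partial_t\tu\|_{L^2_\tau L^2}\|\nabla\ww\|_{L^4_\tau L^3}\big)+|Z_1|\le CSV .
$$
Summing these estimates and using \eqref{US} once more, we arrive at
$$
V^2\le C\tau^{1/4}V^2 .
$$
Hence $V=S=0$ if $\tau$ is small. The same $\tau$ works from any starting time, so $\uu=\tu$ and $\phi=\tp$ on $[0,T]$.

By \eqref{Upsi}, $z$ is then constant in space. It vanishes on $\{|\phi|<1\}$, where $\partial F$ is single-valued. This set is open and nonempty, because $\phi$ is continuous, $\Omega$ is connected and $|\overline\phi|<1$. So $\mu=\tm$, and finally $P=\widetilde P$. Theorem \ref{mr3} is proved.\qed

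\subsection{End of the Proof of Theorem \ref{mr1}}
The solution constructed in Section \ref{Ex} satisfies \eqref{lambda}, so it is unique by Theorem \ref{mr3}. In the situation of (iii), Section \ref{S-lim} shows that every subsequence of $(\uu_n,\phi_n)$ has a further subsequence converging in $C([0,T];\H_\sigma\times H^1)$ to a strong solution of the limit problem. By uniqueness, the whole sequence converges to $(\uu,\phi)$.\qed

\end{document}
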